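\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\wone}{\omega_1}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cube}[1]{[0,1]^{#1}_{\mathrm{lex}}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sP}{\mathscr{P}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Milutin's theorem and compact linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03; 46E15; 46B26; 54F05}
\keywords{Compact line, Milutin's theorem, averaging operator, lexicographic order, Souslin line}

\begin{abstract}
We show that there are compact lines $K$ such that $C(K)$ is not isomorphic to $C(L)$ for any zero-dimensional compact space $L$. The lexicographic cube $[0,1]^\alpha$ is such a line precisely when $\alpha$ has uncountable cofinality. There are also first countable examples in ZFC. More generally, we characterise the compact lines whose function spaces are complemented in that of a zero-dimensional compact line.
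\end{abstract}

\maketitle

\section{Introduction}

Compact spaces are Hausdorff here, Banach spaces are real, and operators are bounded and linear. A \emph{compact line} is a linearly ordered set that is compact in its order topology. An \emph{ordered continuum} is a connected compact line with more than one point, and a \emph{segment} is an interval $[a,b]$ with $a<b$.

\begin{defn}
Let $K$ be an ordered continuum.
\begin{enumerate}
\item We call $K$ \emph{distributive} if each of its meagre subsets is nowhere dense.
\item We call $K$ \emph{splitting} if there are $a<b$ such that $[\min K,a]$ and $[b,\max K]$ are both order isomorphic to $K$.
\item We call $K$ \emph{self-similar} if it is splitting and each of its segments contains a splitting segment.
\end{enumerate}
\end{defn}

By Milutin's theorem \cite{milutin}, $C(K)$ is isomorphic to $C(2^\omega)$ for every uncountable compact metric space $K$. It was long unknown whether every $C(K)$ is isomorphic to some $C(L)$ with $L$ zero-dimensional. Koszmider \cite{koszmider} found the first counterexample, a space with few operators. Another arose in the work of Avil\'es and Koszmider \cite{ak} on Radon-Nikod\'ym compacta. Under additional axioms, Plebanek \cite{musing} obtained a Corson compact example, and G\l odkowski \cite{glodkowski} obtained spaces $C(K)$ that determine the dimension of $K$. All of these compacta come from special constructions. For arbitrary compacta, one has the following result.

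\begin{thm}[{\cite[Theorem 6.1]{plebanek}}]\label{pleb}
If $C(K)$ and $C(L)$ are isomorphic, then $K$ has a $\pi$-base of open sets whose closures are continuous images of closed subspaces of $L$.
\end{thm}

The isomorphic theory of $C(K)$ for compact lines has been developed mostly in the separable case \cite{michalak,kkm,kucharski}. There, Milutin's theorem survives. If $K$ is a separable compact line of uncountable weight, then $C(K)$ is isomorphic to $C(L)\oplus C(N)$, where $L$ is a zero-dimensional compact line and $N$ is metrisable (see \cite{kkm}, in particular the proof of Lemma 7.6), and $N$ can be replaced by a closed subset of the Cantor set. This raises the question of whether the function space of \emph{every} compact line is isomorphic to that of a zero-dimensional compact space. We know of no earlier answer. The conclusion of Theorem \ref{pleb} does not force $L$ to contain a continuum, because every compact line $K$ is a continuous image of the zero-dimensional, lexicographically ordered line $K\times\{0,1\}$.

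We answer the question in the negative, and identify the obstruction. Recall that a \emph{regular averaging operator} for a continuous surjection $\pi:L\to K$ is a positive operator $u:C(L)\to C(K)$ such that $u(f\circ\pi)=f$ for all $f\in C(K)$.

\begin{thm}\label{main}
For a compact line $K$, the following conditions are equivalent.
\begin{enumerate}
\item Every connected segment of $K$ has a dense meagre subset.
\item Some zero-dimensional compact line maps onto $K$ by a continuous map that has a regular averaging operator.
\item $C(K)$ is isomorphic to a complemented subspace of $C(L)$, for some zero-dimensional compact line $L$.
\item There are a zero-dimensional compact space $L$ and a compact line $K'$ such that $C(K)$ is isomorphic to a complemented subspace of $C(L)$, and $C(L)$ embeds isomorphically in $C(K')$.
\end{enumerate}
In particular, if \textup{(1)} fails, then $C(K)$ is not isomorphic to $C(L)$ for any zero-dimensional compact space $L$.
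\end{thm}

Behind the implication (4) $\Rightarrow$ (1) is a local theorem of Banach--Stone type, with no restriction on the norms of the operators. For distributive continua, it replaces the continuous images of Theorem \ref{pleb} by homeomorphic copies.

\begin{thm}\label{embed}
Let $K$ be a distributive ordered continuum and let $L$ be a compact space. Suppose that $C(K)$ is isomorphic to a complemented subspace of $C(L)$, and that $C(L)$ embeds isomorphically in $C(K')$ for some compact line $K'$. Then every segment of $K$ contains a segment that is homeomorphic to a subspace of $L$.
\end{thm}

The hypotheses on $L$ hold, with $K'=K$, whenever $C(L)$ is isomorphic to $C(K)$. For self-similar continua, we obtain a complete answer to the isomorphism question.

\begin{thm}\label{selfsim}
Let $K$ be a self-similar ordered continuum. Then $C(K)$ is isomorphic to $C(L)$ for some zero-dimensional compact space $L$ if and only if $K$ has a dense meagre subset. In that case, $L$ can be taken to be a closed subspace of $K$.
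\end{thm}

This covers every ordered continuum that is order isomorphic to all its segments. It also covers the lexicographically ordered cubes $\cube{\alpha}$, where $\alpha\geq1$ is an ordinal.

\begin{cor}\label{cubes}
The space $C(\cube{\alpha})$ is isomorphic to $C(L)$ for some zero-dimensional compact space $L$ if and only if $\alpha$ is a successor or has cofinality $\omega$. Moreover, if $L$ is any compact space with $C(L)$ isomorphic to $C(\cube{\wone})$, then $L$ contains a homeomorphic copy of $\cube{\wone}$.
\end{cor}

Points of uncountable character are not needed. By a \emph{Souslin continuum} we mean an ordered continuum with the countable chain condition and no separable segment.

\begin{cor}\label{firstcountable}
There is, in ZFC, a first countable ordered continuum $K$ such that $C(K)$ is not isomorphic to $C(L)$ for any zero-dimensional compact space $L$. Every Souslin continuum has the latter property as well.
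\end{cor}

Neither requirement on $L$ in Theorem \ref{main}, part (4), can be discarded. The space $C(K)$ always embeds isometrically in $C(K\times\{0,1\})$, and Ditor \cite{ditor} proved that every compact space is the image of a zero-dimensional one under a map with a regular averaging operator. Nor is it enough to assume in Theorem \ref{embed} that $K$ has no separable segment, as $\cube{\omega}$ shows. We do not know whether condition (1) yields an isomorphism with a zero-dimensional $C(L)$ for every compact line.

Sections \ref{paths} and \ref{operators} contain the proof of Theorem \ref{embed}. Section \ref{doubling} contains the proof of Theorem \ref{main}, (1) $\Rightarrow$ (2), followed by those of Theorem \ref{selfsim} and the corollaries. The other implications can be dealt with now, with the help of one lemma.

Let $K$ be an ordered continuum. Given a segment $J$, write $J^\circ=(\min J,\max J)$. This set is open and its closure is $J$. A family of segments of $K$ is \emph{dense} if every segment contains one of its members. It is \emph{large} if, in addition, it contains all subsegments of its members. We shall often use the following consequence of maximality.
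\begin{itemize}
\item[$(*)$] If $\sA$ is a maximal pairwise disjoint subfamily of a dense family, then $\bigcup_{J\in\sA}J^\circ$ is dense in $K$. Hence the segments that lie in members of $\sA$ form a large family.
\end{itemize}

\begin{lem}\label{category}
An ordered continuum with no dense meagre subset has a distributive segment.
\end{lem}

\begin{proof}
Suppose that no segment is distributive. Then the segments that have a dense meagre subset form a dense family. Take a maximal pairwise disjoint subfamily $\sA$. For $J\in\sA$, choose nowhere dense sets $F_{J,n}\subseteq J$, $n<\omega$, whose union is dense in $J$. By $(*)$, each set $F_n=\bigcup_{J\in\sA}F_{J,n}$ is nowhere dense, and $\bigcup_nF_n$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$]
If $u$ is a regular averaging operator for $\pi:L\to K$, then $g\mapsto(ug)\circ\pi$ projects $C(L)$ onto a copy of $C(K)$. So (2) implies (3). To pass from (3) to (4), take $K'=L$.

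Assume that (4) holds and (1) fails. By Lemma \ref{category}, $K$ has a connected, distributive segment $J$. As $J$ is a retract of $K$, the space $C(J)$ is isomorphic to a complemented subspace of $C(K)$, and hence to one of $C(L)$. Theorem \ref{embed} now places a non-trivial continuum in $L$, which is impossible.
\end{proof}

\section{Paths of measures}\label{paths}

In this section we show that a continuous family of measures, indexed by a distributive continuum, has a very simple form on some segment. The use of semicontinuity to control the norms and large atoms of such a family follows Plebanek \cite{plebanek}. Distributivity lets us remove the error terms altogether.

Note that segments of a distributive continuum are distributive, and that its countable subsets are nowhere dense.

\begin{lem}\label{large}
Let $K$ be a distributive ordered continuum.
\begin{enumerate}
\item The intersection of countably many large families is large.
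\item If $f:K\to\mathbb{R}$ is upper or lower semicontinuous, then the segments on which $f$ is constant form a large family.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\sD_n$, $n<\omega$, be large. Take maximal pairwise disjoint families $\sA_n\subseteq\sD_n$ and put $U_n=\bigcup_{J\in\sA_n}J^\circ$. By $(*)$, the complement of $\bigcap_nU_n$ is meagre, so it is nowhere dense. Thus every segment contains a segment $W\subseteq\bigcap_nU_n$. Being connected, $W$ lies in a single member of each $\sA_n$. Therefore $W\in\bigcap_n\sD_n$.

(2) We may suppose that $f$ is upper semicontinuous. The closed sets $\{f\geq q\}$, $q\in\mathbb{Q}$, have nowhere dense boundaries. So every segment contains a segment $W$ that misses all these boundaries. By connectedness, each set $\{f\geq q\}$ either contains $W$ or misses it. Hence $f$ is constant on $W$.
\end{proof}

For a compact space $L$, let $M(L)=C(L)^*$ be the space of Radon measures on $L$, with the weak$^*$ topology. A \emph{path} in $M(L)$ is a continuous map $k\mapsto\mu_k$ from an ordered continuum to $M(L)$.

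We record two standard facts about a path $(\sigma_k)$ of positive measures. First, if $E\subseteq L$ is closed and $\sigma_{k_0}(E)<c$, then $\sigma_k(E)<c$ for all $k$ near $k_0$. We say that the inequality \emph{persists}. Second, if $\sigma_k(\{l\})<c$, then $\sigma_k(E)<c$ for some closed neighbourhood $E$ of $l$. Together they show that the function $(k,l)\mapsto\sigma_k(\{l\})$ is upper semicontinuous.

\begin{lem}\label{modulus}
Let $(\mu_k)$ be a path in $M(L)$, defined on a distributive continuum. Then every segment contains a segment on which $(|\mu_k|)$ is a path.
\end{lem}

\begin{proof}
The function $k\mapsto\|\mu_k\|$ is lower semicontinuous, so we can pass to a segment on which it is constant. Let $k_i\to k$ be a net in this segment, and let $\sigma$ be a cluster point of the bounded net $(|\mu_{k_i}|)$. Then $\sigma\pm\mu_k\geq0$, so $\sigma\geq|\mu_k|$. Since $\sigma(L)=\|\mu_k\|$, we have $\sigma=|\mu_k|$.
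\end{proof}

Our first application concerns measures on the continuum itself.

\begin{prop}\label{diagonal}
Let $V$ be a segment of a distributive continuum $K$, and let $(\rho_k)_{k\in V}$ be a path in $M(K)$. Consider the segments $W\subseteq V$ for which there is $d\geq0$ such that, for all $k\in W$, the restriction of $|\rho_k|$ to $W$ equals $d\delta_k$. These form a large family in $V$.
\end{prop}

\begin{proof}
The family is closed under taking subsegments. Given any segment of $V$, Lemmas \ref{modulus} and \ref{large} provide a subsegment $V'$ on which $(|\rho_k|)$ is a path and the upper semicontinuous function $k\mapsto|\rho_k|(\{k\})$ has a constant value $d$. On $V'$, the measures $\tau_k=|\rho_k|-d\delta_k$ are positive, form a path, and satisfy $\tau_k(\{k\})=0$.

For $n\geq1$, let $\sD_n$ consist of the segments $W\subseteq V'$ such that $\tau_k(W)<1/n$ for all $k\in W$. Each $k_0\in V'$ has a closed neighbourhood $E$ with $\tau_{k_0}(E)<1/n$, and this inequality persists. So all segments in some neighbourhood of $k_0$ in $V'$ belong to $\sD_n$. It follows that $\sD_n$ is large in $V'$. Any $W\in\bigcap_n\sD_n$ is as required.
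\end{proof}

The second application says that the atoms of a path move along countably many continuous maps, while a single metrisable quotient of $L$ detects that the remainder has no atoms.

\begin{prop}\label{atoms}
Let $(\mu_k)_{k\in V}$ be a path in $M(L)$, where $V$ is a distributive continuum. Then there are a segment $W\subseteq V$, a countable set $H$ of continuous maps from $W$ to $L$, and a continuous map $\varphi$ from $L$ to a compact metric space $Z$, such that
\begin{equation}\label{null}
|\mu_k|\bigl(\varphi^{-1}(z)\setminus\{h(k):h\in H\}\bigr)=0
\end{equation}
for all $k\in W$ and $z\in Z$.
\end{prop}

\begin{proof}
By Lemma \ref{modulus}, we may assume that $(|\mu_k|)$ is a path on $V$. For $n\geq1$, let $\sD_n$ be the family of segments $W$ with the following property: there are $j\geq0$, numbers $a_1,\dots,a_j>0$ and continuous maps $h_1,\dots,h_j:W\to L$ such that, for each $k\in W$, the measure
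\begin{equation}\label{rest}
|\mu_k|-\sum_{r=1}^ja_r\delta_{h_r(k)}
\end{equation}
is positive and gives every point mass less than $1/n$. We claim that $\sD_n$ is large. Only density needs proof.

Let $(\tau_k)$ be any path of positive measures on a segment of $V$, and put $m(k)=\max_{l\in L}\tau_k(\{l\})$. If $m(k_0)<c$, then $L$ is covered by finitely many closed sets $E_i$ with $\tau_{k_0}(E_i)<c$, and these inequalities persist. So $m$ is upper semicontinuous, and has a constant value $a$ on some subsegment.

Suppose that $a\geq1/n$. Applying the same observation with $c=2a$, we find a smaller segment $W$ and a finite closed cover $(E_i)$ of $L$, such that $\tau_k(E_i)<2a$ for all $i$ and all $k\in W$. Each set
\[
G_i=\{(k,l)\in W\times E_i:\tau_k(\{l\})\geq a\}
\]
is closed. It is the graph of a function, because $E_i$ has no room for two atoms of mass $a$. By compactness, these functions are continuous and have closed domains. The domains cover $W$, so one of them contains a segment. On this segment we have a continuous map $h$ such that $(\tau_k-a\delta_{h(k)})$ is a path of positive measures.

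Start with $\tau_k=|\mu_k|$ on a given segment, and repeat this step for as long as $a\geq1/n$. Each step lowers the total mass by at least $1/n$, so the process stops at a member of $\sD_n$. This proves the claim.

Now take $W\in\bigcap_n\sD_n$. For each $n$, fix maps and numbers as above, and denote the measure \eqref{rest} by $\tau^n_k$. Let $H$ be the set of all the maps used.

Fix $n$ and $l\in L$. For each $k\in W$, some closed neighbourhood of $l$ has $\tau_k^n$-measure less than $1/n$, and this persists. As $W$ is compact, there is one closed neighbourhood $E$ of $l$ that works for all $k\in W$. Choose a continuous $\psi:L\to[0,1]$ that equals $1$ at $l$ and vanishes off $E$. By the compactness of $L$, we obtain a finite set $\Psi_n$ of such functions, for which the sets $\{\psi>0\}$, $\psi\in\Psi_n$, cover $L$. Let $\Psi=\bigcup_n\Psi_n$ and $Z=[0,1]^\Psi$, and put $\varphi(l)=(\psi(l))_{\psi\in\Psi}$.

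For every $n$, each fibre of $\varphi$ lies in a set $\{\psi>0\}$ with $\psi\in\Psi_n$, so its $\tau^n_k$-measure is less than $1/n$. Since $\tau_k^n$ and $|\mu_k|$ agree off $\{h(k):h\in H\}$, we obtain \eqref{null}.
\end{proof}

\section{Operators between compact lines}\label{operators}

Proposition \ref{atoms} gives no control of the non-atomic part of a path. To obtain some, we study how operators act on the characteristic function of a suitable segment. This segment will lie at a limit level of a tree of intervals, and we shall approach it from both sides by segments that share a quantitative property with it. A condensation argument of this kind was applied to fragmentability by Smith \cite{smith}. The quantity that we use is the number of jumps of a given size, which is a familiar tool in the renorming theory of compact lines \cite{hjnr}.

We regard bounded Borel functions on a compact space $X$ as elements of $C(X)^{**}$. This identification is isometric for the supremum norm, and bounded, pointwise convergent sequences converge weak$^*$. So if $P:C(X)\to C(X')$ is an operator and $f$ is the pointwise limit of a bounded sequence $(f_n)$ in $C(X)$, then $P^{**}f$ is the function
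\[
x\mapsto\lim_nPf_n(x)=\int f\,d(P^*\delta_x).
\]

Let $v$ be a real function on a compact line, and let $\varepsilon>0$. Define $\osc_\varepsilon(v)$ to be the supremum of the integers $n\geq0$ for which there are points
\[
x_1<y_1\leq x_2<y_2\leq\dots\leq x_n<y_n
\]
with $|v(x_i)-v(y_i)|>\varepsilon$ for all $i$. It is immediate that
\[
\osc_{2\varepsilon}(v-v')\leq\osc_\varepsilon(v)+\osc_\varepsilon(v'),
\]
and that a bound $\osc_\varepsilon\leq N$ is preserved by pointwise limits.

\begin{lem}\label{finite}
Let $X$ be a compact line and $\varepsilon>0$.
\begin{enumerate}
\item Given $v\in C(X)$, there is a finite set $F\subseteq X$ such that $|v(x)-v(y)|\leq\varepsilon$ whenever $x<y$ and $[x,y]\cap F=\varnothing$. In particular, $\osc_\varepsilon(v)\leq2|F|$.
\item Given $\rho\in M(X)$, there is a finite set $F\subseteq X$ such that $|\rho|(I)\leq\varepsilon$ for every segment $I$ that misses $F$.
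\end{enumerate}
\end{lem}

\begin{proof}
Each $x\in X$ lies in an open interval $U_x$ on which the values of $v$ differ by at most $\varepsilon$ or, for (2), such that $|\rho|(U_x\setminus\{x\})\leq\varepsilon$. Take a finite subcover, and let $F$ consist of the corresponding points $x$ and the endpoints of the intervals $U_x$. A segment that misses $F$ lies in one of the sets $U_x\setminus\{x\}$.
\end{proof}

Fix a regular cardinal $\theta$ so large that $H(\theta)$ contains all the spaces and operators under discussion. By a \emph{model} we mean a countable elementary submodel of $H(\theta)$.

\begin{lem}\label{limit}
Let $V$ be a segment of a distributive continuum $K$, and let $A$ be a countable subset of $H(\theta)$. Then there are a model $M\supseteq A$ and a segment $I=[a,b]\subseteq V$ such that $I\cap M=\varnothing$ and
\[
a=\sup_na_n,\qquad b=\inf_nb_n,
\]
for some increasing sequence $(a_n)$ and decreasing sequence $(b_n)$ in $K\cap M$.
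\end{lem}

\begin{proof}
We define pairwise disjoint families $\sA_n$ of segments, together with a model $M_J$ for each $J\in\sA_n$, containing $J$ and its endpoints. Let $\sA_0=\{V\}$ and $M_V\supseteq A$. Given $J\in\sA_n$, the countable set $M_J\cap J$ is nowhere dense, so the segments of $J$ that miss it form a dense family in $J$. Choose a maximal pairwise disjoint subfamily, and for each of its members $J'$ choose $M_{J'}\supseteq M_J$. Let $\sA_{n+1}$ be the union of these subfamilies, over all $J\in\sA_n$.

By $(*)$ and induction, the segments that lie in members of $\sA_n$ form a large family in $V$. Lemma \ref{large} yields segments $J_n\in\sA_n$ whose intersection $I$ is a segment. They necessarily decrease. The union $M$ of the increasing chain $(M_{J_n})$ is a model, and $I$ misses $M$ because $J_{n+1}$ misses $M_{J_n}$. Take $a_n=\min J_n$ and $b_n=\max J_n$.
\end{proof}

\begin{prop}\label{czero}
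Let $V$ be a segment of a distributive continuum $K$, let $K'$ be a compact line, and let $\sP$ be a countable set of operators from $C(K)$ to $C(K')$. Then there is a segment $I\subseteq V$ such that $\ind_I$ is the pointwise limit of a bounded sequence in $C(K)$, and the closed linear span of $\{P^{**}\ind_I:P\in\sP\}$ is isometric to a subspace of $c_0$.
\end{prop}

\begin{proof}
Take $M$, $I=[a,b]$, $(a_n)$ and $(b_n)$ from Lemma \ref{limit}, with $M$ containing the ordered sets $K$ and $K'$ and every member of $\sP$. A \emph{ramp} over a segment $[c,d]$ is a continuous function from $K$ to $[0,1]$ that equals $0$ on $[\min K,c]$ and $1$ on $[d,\max K]$. Fix $P\in\sP$ and a rational $\varepsilon>0$. Choose a ramp $f$ over $I$, and put $N=\osc_\varepsilon(Pf)$, which is finite by Lemma \ref{finite}. The set
\[
\Phi=\{(c,d,g):c<d,\ g\text{ is a ramp over }[c,d],\ \osc_\varepsilon(Pg)\leq N\}
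\]
belongs to $M$, and $(a,b,f)\in\Phi$.

For each $n$, the point
\[
e_n=\inf\{d:(c,d,g)\in\Phi\text{ for some }c>a_n\text{ and some }g\}
\]
belongs to $M$ and satisfies $e_n\leq b$. Since $I$ misses $M$, it follows that $e_n<a$, and so $e_n<a_m$ for some $m$. Thus there is $(c,d,g)\in\Phi$ with $a_n<c<d<a_m$. By elementarity, there is such a triple in $M$, and we denote its ramp by $g_n$. Symmetrically, there is $(c,d,g_n')\in\Phi\cap M$ with $b<c<d<b_n$. Now $g_n\to\ind_{[a,\max K]}$ and $g_n'\to\ind_{(b,\max K]}$ pointwise, whence $g_n-g_n'\to\ind_I$. Therefore the function
\[
v=P^{**}\ind_I=\lim_n\,(Pg_n-Pg_n')
\]
satisfies $\osc_{2\varepsilon}(v)\leq2N$.

For $x,y\in K'$, write $x\sim y$ if all functions in $C(K')\cap M$ take the same value at $x$ as at $y$. As $Pg_n,Pg'_n\in M$, the function $v$ is constant on equivalence classes. We need two further observations. Both rely on the fact that a finite set belonging to $M$ is a subset of $M$.

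First, $v$ vanishes on $K'\cap M$. Indeed, if $x\in K'\cap M$ then $P^*\delta_x\in M$. For any positive rational tolerance, the set $F$ in Lemma \ref{finite}, part (2), can be chosen in $M$, and then it misses $I$. So $v(x)=(P^*\delta_x)(I)=0$.

Second, if $x<y$ and $x\not\sim y$, then $[x,y]$ meets $M$. To see this, apply Lemma \ref{finite}, part (1), inside $M$, to a function that separates $x$ from $y$ and a sufficiently small rational tolerance.

Suppose that $x_0<\dots<x_r$ are pairwise inequivalent and $|v(x_i)|>2\varepsilon$ for all $i$. For $i<r$, choose $z_i\in[x_i,x_{i+1}]\cap M$. Then $v(z_i)=0$, so $x_i<z_i<x_{i+1}$, and the pairs $(x_i,z_i)$ show that $r\leq2N$. Hence $|v|>2\varepsilon$ on only finitely many classes. As $\varepsilon$ was arbitrary, $v\in c_0(K'/{\sim})$. The relation $\sim$ does not depend on $P$, and a separable subspace of $c_0(K'/{\sim})$ embeds isometrically in $c_0$.
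\end{proof}

We can now combine the three propositions.

\begin{proof}[Proof of Theorem \ref{embed}]
Take operators $T:C(K)\to C(L)$ and $R:C(L)\to C(K)$ such that $RT$ is the identity, and an isomorphic embedding $S:C(L)\to C(K')$. Put
\[
\mu_k=R^*\delta_k\in M(L),\qquad\nu_l=T^*\delta_l\in M(K),
\]
for $k\in K$ and $l\in L$. Both families are weak$^*$ continuous. Apply Proposition \ref{atoms} to the path $(\mu_k)$ on the given segment, to obtain $W$, $H$ and $\varphi:L\to Z$. It suffices to show that some $h\in H$ is injective on a subsegment of $W$. Suppose not.

For $h\in H$, apply Proposition \ref{diagonal} to the path $(\nu_{h(k)})_{k\in W}$. If $d>0$ on one of the resulting segments, then $h(k)$ determines $k$ on that segment, contrary to our assumption. So $d=0$ on all of them. Since $H$ is countable, Lemma \ref{large} gives a segment $V\subseteq W$ such that
\begin{equation}\label{vanish}
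|\nu_{h(k)}|(V)=0\qquad\text{for all }h\in H\text{ and }k\in V.
\end{equation}

For $g\in C(Z)$, define $P_g:C(K)\to C(K')$ by
\[
P_gf=S\bigl((g\circ\varphi)\cdot Tf\bigr).
\]
Apply Proposition \ref{czero} to $V$ and the operators $P_g$, with $g$ in a countable dense subset of $C(Z)$. We obtain a segment $I\subseteq V$, and a bounded sequence $(f_n)$ in $C(K)$ converging pointwise to $\ind_I$. The functions $Tf_n$ converge pointwise to the Borel function $w(l)=\nu_l(I)$, and
\[
P_g^{**}\ind_I=S^{**}\bigl((g\circ\varphi)\cdot w\bigr).
\]
Let $Y$ be the closure of $\{(g\circ\varphi)\cdot w:g\in C(Z)\}$ in the supremum norm. As $S^{**}$ is an isomorphic embedding, $Y$ is isomorphic to a subspace of $c_0$. In particular, $Y^*$ is separable.

Let $\varepsilon>0$, and let $E$ be a non-empty compact subset of $\{|w|\geq\varepsilon\}$. The formula
\[
(g\circ\varphi)\cdot w\longmapsto g|_{\varphi(E)}
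\]
defines an operator from $Y$ to $C(\varphi(E))$, of norm at most $1/\varepsilon$. It is surjective by Tietze's theorem. So $C(\varphi(E))^*$ is separable, which means that $\varphi(E)$ is countable.

Finally, fix $k\in I$ and put $A=\{h(k):h\in H\}$. By the previous paragraph and \eqref{null}, every compact subset of $\{|w|\geq\varepsilon\}\setminus A$ is $|\mu_k|$-null. By inner regularity, $w=0$ holds $|\mu_k|$-almost everywhere off $A$. By \eqref{vanish}, $w=0$ on $A$ as well. Consequently
\[
1=\lim_nf_n(k)=\lim_n(RTf_n)(k)=\lim_n\int Tf_n\,d\mu_k=\int w\,d\mu_k=0.
\]
This contradiction completes the proof.
\end{proof}

\section{Trees of segments and averaging operators}\label{doubling}

We turn to the positive results. As in the classical constructions of averaging operators \cite{pelczynski,ditor}, we disconnect a space by cutting it into overlapping pieces, and average across the overlaps. Condition (1) of Theorem \ref{main} ensures that the limit of this process is still linearly ordered. The maps that we obtain are not monotone; averaging operators for increasing maps were characterised by Kalenda and Kubi\'s \cite{kk}.

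Let $\sF$ be a pairwise disjoint family of segments of a compact line $X$. Collapsing each member of $\sF$ to a point produces a compact line $X/\sF$. Let $X^\sF$ be the line obtained from $X$ by replacing each $J\in\sF$ with a \emph{block}, consisting of $J\times\{0\}$ followed by $J\times\{1\}$. It is compact, since it arises from $X/\sF$ by substituting compact lines for points. There is a natural surjection $p:X^\sF\to X$.

\begin{lem}\label{double}
The map $p$ is continuous and has a regular averaging operator.
\end{lem}

\begin{proof}
For $x\in X$, let $x^0$ and $x^1$ be the least and greatest points of $p^{-1}(x)$. They coincide if $x\notin\bigcup\sF$. Choose $\lambda:X\to[0,1]$ such that, for each $J\in\sF$, it is continuous on $J$, with $\lambda(\min J)=0$ and $\lambda(\max J)=1$. For $f\in C(X^\sF)$, put
\[
uf(x)=(1-\lambda(x))f(x^0)+\lambda(x)f(x^1).
\]
We need only show that $p$ and $uf$ are continuous. By symmetry, it is enough to check continuity from the left, at $x^0$ and $x^1$ for $p$, and at $x$ for $uf$.

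This is clear if $x=\min X$, or if $x\in J\setminus\{\min J\}$ for some $J\in\sF$. In the remaining case, $uf(x)=f(x^0)$, and $x^1$ either equals $x^0$ or is isolated from the left. Let $r:X\to X/\sF$ be the quotient map and put $\xi=r(x)$. For $\eta<\xi$, let $U_\eta$ be the preimage under $r$ of the open interval $(\eta,\xi)$. The sets $U_\eta\cup\{x\}$ form a base of left neighbourhoods of $x$, and the sets $p^{-1}(U_\eta)\cup\{x^0\}$ form one at $x^0$. The values of $uf$ on $U_\eta$ are convex combinations of values of $f$ on $p^{-1}(U_\eta)$. Both continuity assertions follow.
\end{proof}

\begin{defn}\label{scheme}
A \emph{doubling scheme} on a compact line $K$ is a sequence $(\sJ_n)_{n<\omega}$ of pairwise disjoint families of connected segments, such that
\begin{enumerate}
\item each member of $\sJ_{n+1}$ lies in a member of $\sJ_n$;
\item for each $n$, the set $\bigcup\sJ_n$ is dense in every non-trivial connected component of $K$;
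\item no segment lies in a member of $\sJ_n$ for every $n$.
\end{enumerate}
\end{defn}

Given such a scheme, every connected segment $V$ contains a member of some $\sJ_n$. Otherwise, for each $n$, any member of $\sJ_n$ that meets $V$ contains an endpoint of $V$. There are then at most two such members, and by (2) they cover $V$. By connectedness, $V$ lies in one of them, which contradicts (3).

We associate an inverse sequence of compact lines with the scheme. Let $L_0=K$. Suppose that $L_n$ has been defined, and that the preimage in $L_n$ of each $J\in\bigcup_{m\geq n}\sJ_m$ is the union of $2^n$ disjoint segments, each projecting order isomorphically onto $J$. We call these the \emph{copies} of $J$. Let $\sF_n$ be the family of all copies in $L_n$ of members of $\sJ_n$, and put $L_{n+1}=L_n^{\sF_n}$, with the natural map $p_n:L_{n+1}\to L_n$. By (1), each of the above copies lies in a member of $\sF_n$, and so lifts to two copies in $L_{n+1}$. Thus the recursion continues. Let $L$ be the inverse limit, with projections $\pi_n:L\to L_n$.

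We shall also use the lines $\Lambda_n=L_n/\sF_n$. The composite $L_{n+1}\to L_n\to\Lambda_n$ is increasing, and constant on each member of $\sF_{n+1}$. It therefore induces an increasing surjection $\Lambda_{n+1}\to\Lambda_n$. Increasing surjections between compact lines are continuous. Let $\Lambda$ be the inverse limit of the $\Lambda_n$. The coordinatewise order on $\Lambda$ is linear and closed, so $\Lambda$ is a compact line.

\begin{prop}\label{inverse}
The space $L$ is zero-dimensional and homeomorphic to $\Lambda$. The map $\pi_0:L\to K$ has a regular averaging operator.
\end{prop}

\begin{proof}
The maps $L\to L_n\to\Lambda_n$ are compatible continuous surjections, so they define a continuous surjection $L\to\Lambda$. Suppose that distinct points $x,y\in L$ have the same image. For all large $n$, the points $\pi_n(x)$ and $\pi_n(y)$ are distinct, and hence lie in the same member of $\sF_n$. The projection to $K$ is injective on that member. So $\pi_0(x)$ and $\pi_0(y)$ are distinct, and the segment between them lies in a member of $\sJ_n$ for all large $n$, and hence for all $n$. This contradicts Definition \ref{scheme}, part (3). Thus $L$ is homeomorphic to $\Lambda$.

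Suppose that $V\subseteq L$ is closed and connected, with more than one point, and put $V_n=\pi_n(V)$. In each block of $L_{n+1}$, the greatest point of the first half is immediately followed by the least point of the second. So $V_{n+1}$ cannot meet both halves, and $p_n$ is injective on $V_{n+1}$. It follows that each projection $V_n\to V_0$ is a homeomorphism, and that $V_0$ is a connected segment. Choose $m$ and $J\in\sJ_m$ with $J\subseteq V_0^\circ$. The preimage of $J$ in $V_m$ is connected, so it is a single copy $J'\in\sF_m$. Since $V_0\setminus J$ is disconnected, so is $V_m\setminus J'$, and therefore $V_m$ has points on both sides of $J'$. But then $V_{m+1}$ has points on both sides of the corresponding block, and is not connected. Hence $L$ is totally disconnected, and so zero-dimensional.

Let $u_n$ be a regular averaging operator for $p_n$, as in Lemma \ref{double}. For $g\in C(L_n)$, put $u(g\circ\pi_n)=u_0u_1\cdots u_{n-1}g$, with $u(g\circ\pi_0)=g$. This consistently defines a positive operator of norm one on a dense sublattice of $C(L)$. Its extension to $C(L)$ is a regular averaging operator for $\pi_0$.
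\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(1)\Rightarrow(2)$]
By (1), there are sets $F_n\subseteq K$ such that, for every non-trivial component $Q$ of $K$, each $F_n\cap Q$ is nowhere dense in $Q$, and the union of these sets is dense in $Q$. Let $\sJ_0$ be a maximal pairwise disjoint family of connected segments that miss $F_0$. Let $\sJ_{n+1}$ be a maximal pairwise disjoint family of segments that lie in members of $\sJ_n$ and miss $F_{n+1}$. Part (2) of Definition \ref{scheme} follows from $(*)$, and part (3) from the density of $\bigcup_nF_n$ in each $Q$. Now apply Proposition \ref{inverse}.
\end{proof}

For Theorem \ref{selfsim}, we need a result of Heath and Lutzer \cite[Theorem 2.4]{hl}: if $F$ is a non-empty closed subset of a compact line $K$, then there is a bounded linear extension operator from $C(F)$ to $C(K)$. In particular, $C(F)$ is isomorphic to a complemented subspace of $C(K)$.

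\begin{proof}[Proof of Theorem \ref{selfsim}]
Necessity follows from Theorem \ref{main}. Conversely, let $F_n$, $n<\omega$, be nowhere dense subsets of $K$ with dense union. We first construct a doubling scheme whose space $L$ embeds in $K$. Together with the families $\sJ_n$, we define strictly increasing maps $e_n:L_n\to K$, with closed ranges $K_n$, such that
\begin{itemize}
\item[(a)] the members of $\sJ_n$ are splitting and miss $F_n$;
\item[(b)] the family $\sE_n=\{e_n(J'):J'\in\sF_n\}$ consists of segments of $K$ that miss $F_n$.
\end{itemize}

Let $e_0$ be the identity, and let $\sJ_0$ be a maximal pairwise disjoint family of splitting segments that miss $F_0$. Suppose that $\sJ_n$ and $e_n$ are given. For each $J'\in\sF_n$, the segment $e_n(J')$ is splitting. Let $e_{n+1}$ map the two halves of the block of $J'$ order isomorphically onto disjoint initial and final segments of $e_n(J')$. Off the blocks, let $e_{n+1}=e_n\circ p_n$. Then $K_{n+1}$ is obtained from $K_n$ by deleting open intervals, so it is closed.

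Each $J\in\sJ_n$ has finitely many copies in $L_{n+1}$. Through them, $e_{n+1}$ determines finitely many order isomorphisms from $J$ onto segments of $K$. The points of $J$ that lie in $F_{n+1}$, or are sent into $F_{n+1}$ by one of these isomorphisms, form a nowhere dense set. Choose a maximal pairwise disjoint family of splitting segments of $J$ that miss this set, and let $\sJ_{n+1}$ be the union of these families. Then (a) and (b) continue to hold. By self-similarity, $(*)$ and (a), the sequence $(\sJ_n)$ is a doubling scheme.

Let $s_n:K_n\to\Lambda_n$ be $e_n^{-1}$ followed by the quotient map. This is a continuous surjection, and its restriction to $K_{n+1}$ is $s_{n+1}$ followed by the bonding map $\Lambda_{n+1}\to\Lambda_n$. By compactness, the $s_n$ define a continuous surjection $s$ from $\bigcap_nK_n$ onto $\Lambda$. If $x<y$ and $s(x)=s(y)$, then $[x,y]$ lies in a member of $\sE_n$ for every $n$. It then misses the dense set $\bigcup_nF_n$, which is impossible. So $s$ is a homeomorphism. By Proposition \ref{inverse}, the zero-dimensional space $L$ is homeomorphic to the closed subset $\bigcap_nK_n$ of $K$.

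Put $X=C(K)$ and $Y=C(L)$. By Proposition \ref{inverse} and the Heath--Lutzer theorem, each is isomorphic to a complemented subspace of the other. We finish by Pe\l czy\'nski's decomposition method, writing $\simeq$ for isomorphism.

Since $K$ is splitting, it contains an increasing sequence of disjoint segments, each order isomorphic to $K$. Their union, together with its supremum, is a closed set $F$ with $C(F)\simeq c_0(X)\oplus\mathbb{R}$. Hence $X\simeq c_0(X)\oplus X_0$ for some $X_0$, and
\[
X\simeq c_0(X)\oplus c_0(X)\oplus X_0\simeq c_0(X)\oplus X\simeq c_0(X).
\]
In particular, $X\simeq X\oplus X$. Write $Y\simeq X\oplus X_1$ and $X\simeq Y\oplus X_2$. Then
\[
Y\simeq X\oplus X\oplus X_1\simeq X\oplus Y\simeq c_0(Y\oplus X_2)\oplus Y\simeq c_0(Y\oplus X_2)\simeq X.\qedhere
\]
\end{proof}

It remains to prove the two corollaries. Given $\beta<\alpha$ and $t\in[0,1]^\beta$, the \emph{cylinder} $[t]$ is the set of extensions of $t$ in the ordered continuum $\cube{\alpha}$. It is a segment, order isomorphic to $\cube{\gamma}$, where $\beta+\gamma=\alpha$.

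\begin{proof}[Proof of Corollary \ref{cubes}]
Every lexicographic cube is splitting, as is shown by the sets $\{x:x(0)\leq1/3\}$ and $\{x:x(0)\geq2/3\}$. Let $[x,y]$ be a segment of $K=\cube{\alpha}$, and let $\xi$ be the first coordinate at which $x$ and $y$ differ. If $\xi+1<\alpha$ then $[x,y]$ contains a cylinder. If $\xi+1=\alpha$ then it is order isomorphic to $[0,1]$. Hence $K$ is self-similar, and Theorem \ref{selfsim} applies.

If $\alpha=\beta+1$, then the sets $\{x:x(\beta)=q\}$, $q\in\mathbb{Q}\cap[0,1]$, are nowhere dense and have dense union. If $\alpha$ is the limit of a strictly increasing sequence $(\alpha_n)$, then the same is true of the sets
\[
\{x:x(\xi)=0\text{ for all }\xi\geq\alpha_n\}.
\]

Suppose instead that $\alpha$ has uncountable cofinality, and let the sets $F_n$ be nowhere dense. Inside any segment we can choose decreasing cylinders $[t_n]$ with $[t_n]\cap F_n=\varnothing$. The sequence $t=\bigcup_nt_n$ has length less than $\alpha$, and $[t]$ misses $\bigcup_nF_n$. So $K$ is distributive, and has no dense meagre subset.

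When $\alpha=\wone$, every cylinder is order isomorphic to $K$. The last assertion therefore follows from Theorem \ref{embed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{firstcountable}]
By Theorem \ref{main}, it suffices to show that Souslin continua are distributive, and to produce a first countable distributive continuum. The first fact is well known. A closed nowhere dense subset of a Souslin continuum has countably many complementary intervals, whose endpoints are dense in it. So a meagre set has separable closure, and this closure cannot contain a segment.

For the second, we use a stationary set in the manner of Todor\v{c}evi\'c \cite{todorcevic}. Fix $A\subseteq\wone$ such that both $A$ and $\wone\setminus A$ are stationary, and fix a surjection $c:[0,1]\to\wone$. For $\delta<\wone$, call $t\in[0,1]^\delta$ \emph{terminal} if $\delta$ is a non-zero limit ordinal, $\delta\notin A$, and $c(t(\xi))<\delta$ for all $\xi<\delta$. Call a countable sequence \emph{live} if none of its initial parts, itself included, is terminal.

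Since $\wone\setminus A$ is stationary, every $x\in[0,1]^{\wone}$ has a terminal initial part. Thus the cylinders of the minimal terminal sequences partition $\cube{\wone}$. Let $K$ be the connected compact line obtained by collapsing each of them to a point. If $t$ is live, then $[t]$ is a union of such cylinders, and its image $J_t$ in $K$ is a segment. In particular, $K$ is an ordered continuum.

Every segment of $K$ contains some $J_t$. Indeed, let its endpoints be given by minimal terminal sequences $s$ and $s'$, which first differ at $\xi$. Extend $s|_\xi$ by a number strictly between $s(\xi)$ and $s'(\xi)$ to obtain $t$. If the segment lies in $J_{t_0}$, then $t$ extends $t_0$. Also, a live sequence has live extensions of any greater countable length $\gamma$: append a number $r$ with $c(r)\geq\gamma$, and then continue arbitrarily.

Let $t_0$ be live and let the sets $F_n\subseteq K$ be nowhere dense. Take a model $M$ that contains $A$, $c$, $t_0$ and the sequence $(F_n)$, such that $\delta=M\cap\wone$ belongs to $A$. Let $(\gamma_n)$ increase to $\delta$. By the previous paragraph and elementarity, we can choose live sequences $t_{n+1}\in M$, extending $t_n$ and of length at least $\gamma_n$, with $J_{t_{n+1}}\cap F_n=\varnothing$. Their union $t$ has length $\delta\in A$, so it is live. The segment $J_t\subseteq J_{t_0}$ misses $\bigcup_nF_n$. Hence $K$ is distributive.

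Finally, let $(x_\eta)_{\eta<\wone}$ be a monotone sequence in $\cube{\wone}$. Monotone $\wone$-sequences of real numbers are eventually constant. So, by induction on $\xi<\wone$, the coordinate $x_\eta(\xi)$ has an eventual value $x(\xi)$. All but countably many $x_\eta$ extend the minimal terminal initial part of $x$, and so have the same image in $K$. Therefore $K$ contains no strictly monotone $\wone$-sequence, and is first countable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} A.~Avil\'es and P.~Koszmider, \emph{A continuous image of a Radon-Nikod\'ym compact space which is not Radon-Nikod\'ym}, Duke Math. J. \textbf{162} (2013), 2285--2299.

\bibitem{ditor} S.~Z. Ditor, \emph{On a lemma of Milutin concerning averaging operators in continuous function spaces}, Trans. Amer. Math. Soc. \textbf{149} (1970), 443--452.

\bibitem{glodkowski} D.~G\l odkowski, \emph{A Banach space $C(K)$ reading the dimension of $K$}, J. Funct. Anal. \textbf{285} (2023); arXiv:2207.00149.

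\bibitem{hjnr} R.~G. Haydon, J.~E. Jayne, I.~Namioka and C.~A. Rogers, \emph{Continuous functions on totally ordered spaces that are compact in their order topologies}, J. Funct. Anal. \textbf{178} (2000), 23--63.

\bibitem{hl} R.~W. Heath and D.~J. Lutzer, \emph{Dugundji extension theorems for linearly ordered spaces}, Pacific J. Math. \textbf{55} (1974), 419--425.

\bibitem{kk} O.~F.~K. Kalenda and W.~Kubi\'s, \emph{Complementation in spaces of continuous functions on compact lines}, J. Math. Anal. Appl. \textbf{386} (2012), 241--257.

\bibitem{kkm} M.~Korpalski, P.~Koszmider and W.~Marciszewski, \emph{Counting spaces of functions on separable compact lines}, arXiv:2602.09143.

\bibitem{koszmider} P.~Koszmider, \emph{Banach spaces of continuous functions with few operators}, Math. Ann. \textbf{330} (2004), 151--183.

\bibitem{kucharski} K.~Kucharski, \emph{Function spaces on separable compact lines}, arXiv:2607.02713.

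\bibitem{michalak} A.~Michalak, \emph{On Banach spaces of continuous functions on finite products of separable compact lines}, Studia Math. \textbf{251} (2020), 247--275.

\bibitem{milutin} A.~A. Milutin, \emph{Isomorphism of the spaces of continuous functions over compact sets of the cardinality of the continuum} (Russian), Teor. Funkci\u{\i} Funkcional. Anal. i Prilo\v{z}en. \textbf{2} (1966), 150--156.

\bibitem{pelczynski} A.~Pe\l czy\'nski, \emph{Linear extensions, linear averagings, and their applications to linear topological classification of spaces of continuous functions}, Dissertationes Math. \textbf{58} (1968).

\bibitem{plebanek} G.~Plebanek, \emph{On isomorphisms of Banach spaces of continuous functions}, Israel J. Math. \textbf{209} (2015), 1--13.

\bibitem{musing} G.~Plebanek, \emph{Musing on Kunen's compact $L$-space}, arXiv:2012.01849.

\bibitem{smith} R.~J. Smith, \emph{A characterisation of compact, fragmentable linear orders}, arXiv:0811.2090.

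\bibitem{todorcevic} S.~Todor\v{c}evi\'c, \emph{Stationary sets, trees and continuums}, Publ. Inst. Math. (Beograd) (N.S.) \textbf{29(43)} (1981), 249--262.

\end{thebibliography}

\end{document}
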